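\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{thmB}{Theorem \ref{th:cup}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gu}{\mathfrak{u}}
\newcommand{\Gz}{\mathfrak{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varpi}
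\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\set}[2]{\left\{#1\mathbin;#2\right\}}

\begin{document}

\title[Cohomological components]
{Cohomological components of tensor products
and the Dimitrov--Roth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group. Dimitrov and Roth conjectured that the
components of a tensor product of irreducible $G$-modules which come from cup
products of line bundles on $G/B$ are exactly the generalized PRV components
of stable multiplicity one. We show that this is false if $G$ is of type
$F_4$, $E_6$, $E_7$ or $E_8$, and only for these types.
We also determine the cup products of irreducible homogeneous vector bundles
on any $G/P$. It follows that, in every type, each generalized PRV component
of stable multiplicity one comes from such a cup product with $P$ maximal.
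\end{abstract}

\maketitle

\section{Introduction}

The Borel--Weil--Bott theorem realizes the irreducible modules $V(\mu)$ of a
complex semisimple group $G$ in the cohomology of line bundles on the flag
variety $G/B$. A cup product of such cohomology groups is therefore a
homomorphism
\[
V(\mu_1)^*\otimes\cdots\otimes V(\mu_k)^*\longrightarrow V(\mu)^*.
\]
If the line bundles can be chosen so that it is non-zero, $V(\mu)$ is called a
\emph{cohomological component} of $V(\mu_1)\otimes\cdots\otimes V(\mu_k)$.

Dimitrov and Roth conjectured (\cite{DR1,DR2}, see also \cite{T}) that
$V(\mu)$ is a cohomological component if and only if it has the following two
properties.
\begin{enumerate}
\item It is a \emph{generalized PRV component}: we have
$w^{-1}\mu=\sum_iw_i^{-1}\mu_i$ for some elements $w,w_1,\dots,w_k$ of the
Weyl group.
\item It has \emph{stable multiplicity one}: $V(m\mu)$ occurs exactly once in
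$\bigotimes_iV(m\mu_i)$ for all $m\gg0$.
\end{enumerate}

It is proved in \cite{DR2} that these properties are always necessary. It is
also proved there that they are sufficient if $G$ is classical, or if one of
the weights is strictly dominant. The proof of sufficiency rests on a
statement about the invariants of Levi subgroups, which holds for $G_2$ and
fails for the other exceptional types (\cite{DR3}). This failure obstructs the
method, but it does not by itself decide the conjecture. A proof of the
conjecture for all types was announced in the preprint \cite{R1}.

In this paper we show that the conjecture is false in general. In particular,
the statement announced in \cite{R1} needs a restriction on the type.

\begin{thmA}
Let $G$ be simple and $k\ge2$. The Dimitrov--Roth conjecture for $k$ factors
holds if and only if $G$ is of type $A$, $B$, $C$, $D$ or $G_2$.
\end{thmA}

For example, in Bourbaki's numbering, the following are generalized PRV
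components of stable multiplicity one which are not cohomological:
\begin{equation}\label{eq:examples}
\begin{array}{lrcl}
F_4:&V(\vp_2+\vp_3)&\subset&V(3\vp_4)\otimes V(2\vp_1),\\[2pt]
E_6:&V(\vp_3+\vp_4+\vp_5)&\subset&V(2\vp_1+2\vp_6)\otimes V(3\vp_2),\\[2pt]
E_7:&V(\vp_3+\vp_4)&\subset&V(2\vp_6)\otimes V(3\vp_1),\\[2pt]
E_8:&V(\vp_6+\vp_7)&\subset&V(2\vp_1)\otimes V(3\vp_8).
\end{array}
\end{equation}

We also prove two substitutes for the conjecture, valid in all types.
The first one characterizes the components with properties (i) and (ii) by the
non-vanishing of a product of Schubert classes (Theorem \ref{th:schubert}).
The second one says that all of them do come from cup products, provided that
we use irreducible vector bundles on $G/P$ for a suitable maximal parabolic
subgroup $P$ (Theorem \ref{th:repair}). The latter is deduced from the
following description of cup products on partial flag varieties.

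\begin{thmB}
Let $\cE_1,\dots,\cE_k$ and $\cE$ be irreducible homogeneous vector bundles on
$G/P$ with non-zero cohomology in degrees $q_1,\dots,q_k$ and
$q=q_1+\cdots+q_k$. Consider the map
\[
c\colon\Hom_G\Bigl(\bigotimes_i\cE_i,\,\cE\Bigr)\longrightarrow
\Hom_G\Bigl(\bigotimes_iH^{q_i}(\cE_i),\,H^q(\cE)\Bigr)
\]
given by the cup product. If the Weyl group elements attached to the bundles
are Levi-movable, and the connected center of the Levi subgroup acts by the
same character on the fibers of $\bigotimes_i\cE_i$ and $\cE$, then $c$ is
surjective. Otherwise $c=0$.
\end{thmB}

Here Levi-movable means that the corresponding structure constant of the
Belkale--Kumar product is non-zero (see \S\,\ref{ss:BK}).
For $P=B$ this is the criterion of \cite[Theorem I]{DR2}; pullbacks of line
bundles under other embeddings of complete flag varieties are studied in
\cite{T}. When the cohomology groups are trivial $G$-modules, the theorem is
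closely related to \cite[Theorem 43]{BK}. It should also be compared with the
reduction rules of \cite{Ro,R2}, which compute the dimension of the target of
$c$ when the structure constant is one.

\section{Review on flag varieties and tensor products}

In this section we fix the notation and state the known results that we use.

\subsection{Notation}
Let $G\ne1$ be a simply connected complex semisimple group, $B$ and $B^-$
opposite Borel subgroups, and $T=B\cap B^-$. Let $\Delta$ be the set of roots,
$\Delta^+$ the set of roots of $B$, and $\rho$ their half sum. Let $W$ be the
Weyl group, $w_0$ its longest element, and $(\,\cdot\,,\,\cdot\,)$ a
$W$-invariant inner product. For $w\in W$ we set
\[
\Phi_w=\set{\al\in\Delta^+}{w\al\notin\Delta^+},\qquad
w\cdot\mu=w(\mu+\rho)-\rho.
\]
Then we have
\begin{equation}\label{eq:dot}
w^{-1}\cdot\mu=w^{-1}\mu-\sum_{\al\in\Phi_w}\al.
\end{equation}

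Let $P\supset B$ be a parabolic subgroup and $L\supset T$ its Levi subgroup.
We denote by $\Gu$ the nilradical of the Lie algebra of $P$, and by $\Gz$ the
center of the Lie algebra of $L$. Let $W^P$ be the set of $w\in W$ such that
$\Phi_w$ consists of roots of $\Gu$. Set $X=G/P$. For $w\in W^P$, the Schubert
variety $X_w=\overline{BwP/P}$ has dimension $\ell(w)$. The classes
$\sigma_w=[\overline{B^-wP/P}]$ form the basis of $H^*(X,\C)$ dual to
$\{[X_w]\}$. We identify $H^{2q}(X,\C)$ with $H^q(X,\Omega_X^q)$. This
identification respects products up to sign.

\subsection{Homogeneous vector bundles}\label{ss:bott}
We refer to \cite{Bott,Kos} for this subsection.
For a finite-dimensional $P$-module $N$, set $\cL(N)=G\times^PN$. We regard an
$L$-module as a $P$-module through $P\to L$.
For a dominant weight $\mu$, define the $P$-module
\[
M^q(\mu)={\textstyle\bigwedge^q}\Gu\otimes V(\mu)^*,\qquad\text{so that}\quad
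\cL(M^q(\mu))\simeq\Omega_X^q\otimes V(\mu)^*.
\]

\begin{theorem}[Bott, Kostant]\label{th:BWB}
Let $\mu$ be dominant and $w\in W^P$.
\begin{enumerate}
\item The dual $E_w(\mu)$ of the irreducible $L$-module with highest weight
$w^{-1}\cdot\mu$ occurs exactly once in $\bigoplus_qM^q(\mu)$, namely for
$q=\ell(w)$. The weight $-(w^{-1}\cdot\mu)$ has multiplicity one in
$\bigoplus_qM^q(\mu)$.
\item $H^q(X,\cL(E_w(\mu)))$ is isomorphic to $V(\mu)^*$ for $q=\ell(w)$, and
is zero for $q\neq\ell(w)$. An irreducible homogeneous bundle which is not of
the form $\cL(E_w(\mu))$ for any $\mu$ and $w$ has no cohomology.
\end{enumerate}
\end{theorem}

We regard $E_w(\mu)$ as an $L$-submodule of $M^{\ell(w)}(\mu)$, and denote by
$p_w$ the $L$-linear projection onto it.

Let $K$ be a maximal compact subgroup of $G$ such that $K\cap T$ is a maximal
torus of $K$. For a finite-dimensional $G$-module $V$, the $K$-equivariant
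maps from $V$ to the Dolbeault complex of $\cL(N)$ form a complex whose
cohomology is $\Hom_G(V,H^*(X,\cL(N)))$. Evaluation at the base point
identifies its term of degree $q$ with
\[
C^q(V,N)=\Hom_L({\textstyle\bigwedge^q}\Gu\otimes V,\,N).
\]
This complex is functorial in $V$ and $N$, and the cup product is induced by
the exterior product of cochains. By Theorem \ref{th:BWB} (i) we have
\begin{equation}\label{eq:onedim}
\bigoplus_qC^q(V(\mu)^*,E_w(\mu))=\C\,p_w.
\end{equation}
We identify $V(\mu)^*$ with $H^{\ell(w)}(X,\cL(E_w(\mu)))$ by the class of the
cocycle $p_w$.

\subsection{Levi-movability}\label{ss:BK}
Let $\mu_1,\dots,\mu_k,\mu$ be dominant weights, $k\ge2$. For
$w_1,\dots,w_k,w\in W^P$ with $\ell(w)=\sum_i\ell(w_i)$, we set
\begin{equation}\label{eq:dgd}
\begin{gathered}
d=\int_{X_w}\sigma_{w_1}\cdots\sigma_{w_k},\qquad
\gamma=\sum_iw_i^{-1}\mu_i-w^{-1}\mu,\\
\delta=\sum_{\al\in\Phi_w}\al-\sum_i\sum_{\al\in\Phi_{w_i}}\al.
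\end{gathered}
\end{equation}
By \eqref{eq:dot} we have
\begin{equation}\label{eq:gd}
\sum_iw_i^{-1}\cdot\mu_i-w^{-1}\cdot\mu=\gamma+\delta.
\end{equation}
We say that $(w_1,\dots,w_k;w)$ is \emph{Levi-movable} if $d\ne0$ and
$\delta|_\Gz=0$. By \cite[Theorem 15]{BK} this agrees with the notion of
Belkale and Kumar, up to the indexing of Schubert classes.

\begin{theorem}[{\cite[Theorem 22]{BK}}]\label{th:BK}
The module $V(m\mu)$ occurs in $\bigotimes_iV(m\mu_i)$ for some $m\ge1$ if and
only if $\lan\xi_P,\gamma\ran\ge0$ for every maximal parabolic subgroup
$P\supset B$ and every Levi-movable $(w_1,\dots,w_k;w)$ with $d=1$.
Here $\xi_P$ is the fundamental coweight which spans $\Gz$.
\end{theorem}

\subsection{Extremal vectors}
For an integral weight $\nu$, let $V(\nu)$ be the irreducible module with
extremal weight $\nu$, and let $u_\nu\in V(\nu)$ be a non-zero vector of
weight $\nu$. The strong form of the PRV theorem (\cite{Ku}, see also
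\cite{Ma}) asserts that $V(\nu+\nu')$ occurs in the submodule of
$V(\nu)\otimes V(\nu')$ generated by $u_\nu\otimes u_{\nu'}$. Hence some
homomorphism $V(\nu)\otimes V(\nu')\to V(\nu+\nu')$ takes
$u_\nu\otimes u_{\nu'}$ to $u_{\nu+\nu'}$. By iteration we get the following.

\begin{theorem}\label{th:PRV}
If $\nu_1+\cdots+\nu_n=0$, then there is a $G$-invariant linear form on
$\bigotimes_iV(\nu_i)$ which does not vanish at
$u_{\nu_1}\otimes\cdots\otimes u_{\nu_n}$.
\end{theorem}

Finally, \cite[Theorem I]{DR2} and \eqref{eq:gd} give the next criterion.

\begin{theorem}[Dimitrov--Roth]\label{th:DR}
The module $V(\mu)$ is a cohomological component of $\bigotimes_iV(\mu_i)$ if
and only if there are $w_1,\dots,w_k,w\in W$ such that
\[
\Phi_w=\Phi_{w_1}\sqcup\cdots\sqcup\Phi_{w_k}\quad\text{and}\quad
w^{-1}\mu=\sum_iw_i^{-1}\mu_i.
\]
\end{theorem}

\section{Cup products on partial flag varieties}\label{sec:cup}

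We fix a parabolic subgroup $P\supset B$, and a cocharacter $\xi\in\Gz$ of $T$
which is positive on all the roots of $\Gu$. For a $P$-module $N$, let $F^mN$
be the sum of the eigenspaces of $\xi$ with eigenvalues $\ge m$. It is a
$P$-submodule, and $\Gu F^mN\subset F^{m+1}N$.

Let us first fix a dominant weight $\mu$ and an integer $q$, and write
$V=V(\mu)^*$ and $M=M^q(\mu)$. For a subquotient $N$ of the $P$-module $M$,
set
\[
\cH(N)=\Hom_G\bigl(V,H^q(X,\cL(N))\bigr).
\]
By Theorem \ref{th:BWB}, the only composition factors of $M$ whose cohomology
contains $V$ are the $E_w(\mu)$ with $\ell(w)=q$. Each of them occurs once in
$M$, and has its cohomology in degree $q$. Hence $\cH$ is exact on the
subquotients of $M$, and $\dim\cH(N)$ is the number of these factors occurring
in $N$. We have $\cH(M)=H^{2q}(X,\C)$, a class $\eta$ corresponding to the map
$v\mapsto\eta\otimes v$. Thus each submodule $N\subset M$ defines a subspace
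$\cH(N)\subset H^{2q}(X,\C)$.

\begin{lemma}\label{lem:vanish}
Let $w\in W^P$ with $\ell(w)=q$. Let $N\subset M$ be a $P$-submodule which
does not have $-(w^{-1}\cdot\mu)$ as a weight. Then $\int_{X_w}\eta=0$ for
every $\eta\in\cH(N)$.
\end{lemma}

\begin{proof}
Let $\pi\colon Z\to X_w$ be a resolution which is an isomorphism over
$BwP/P$. The pullback of forms and the pairing with the highest weight vector
$u_\mu\in V^*$ give a morphism of vector bundles
\[
r\colon\pi^*\cL(N)\longrightarrow\pi^*\Omega_X^q\otimes V
\longrightarrow\Omega^q_Z.
\]
Let us translate the point $wP$ to the base point by a representative of
$w^{-1}$. The tangent space of $X_w$ becomes
$\bigoplus_{\al\in\Phi_w}\g_{-\al}$, and $u_\mu$ becomes a vector of weight
$w^{-1}\mu$. By \eqref{eq:dot}, the fiber of $r$ at $wP$ is therefore the
restriction to $N$ of a linear form of weight $w^{-1}\cdot\mu$. It is zero by
the assumption. Since $u_\mu$ is a $B$-eigenvector, $r$ vanishes over $BwP/P$,
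and hence $r=0$.

For $\eta\in\cH(N)$ and $v\in V$, the class $\eta\otimes v$ comes from
$H^q(X,\cL(N))$. Hence $\lan u_\mu,v\ran\,\pi^*\eta=0$ in $H^q(Z,\Omega_Z^q)$,
which gives $\pi^*\eta=0$.
\end{proof}

Let $m(w)=-\lan\xi,w^{-1}\cdot\mu\ran$ be the eigenvalue of $\xi$ on
$E_w(\mu)$. Note that $p_w\colon F^{m(w)}M\to E_w(\mu)$ is $P$-linear.

\begin{prop}\label{prop:filt}
\begin{enumerate}
\item The space $\cH(F^mM)$ is spanned by the classes $\sigma_w$ with
$\ell(w)=q$ and $m(w)\ge m$.
\item If $\ell(w)=q$, the linear form
$\cH(p_w)\colon\cH(F^{m(w)}M)\to\cH(E_w(\mu))=\C$ is a non-zero multiple of
$\int_{X_w}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:vanish}, $\int_{X_w}$ vanishes on $\cH(F^mM)$ whenever
$m(w)<m$. Hence $\cH(F^mM)$ is contained in the span in question. The two
spaces have the same dimension.

(ii) Let $N$ be the kernel of $p_w$ on $F^{m(w)}M$. Then $\cH(N)$ is the
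kernel of $\cH(p_w)$, and it has codimension one. By Theorem \ref{th:BWB} (i)
and Lemma \ref{lem:vanish}, $\int_{X_w}$ vanishes on $\cH(N)$. It does not
vanish at $\sigma_w$, which lies in $\cH(F^{m(w)}M)$ by (i).
\end{proof}

Now let $\mu_1,\dots,\mu_k,\mu$ and $w_1,\dots,w_k,w$ be as in
\S\,\ref{ss:BK}. Set $q_i=\ell(w_i)$ and $q=\ell(w)$, keep the notation $V$
and $M$, and put
\begin{gather*}
V_i=V(\mu_i)^*,\qquad M_i=M^{q_i}(\mu_i),\qquad E_i=E_{w_i}(\mu_i),\qquad
E=E_w(\mu),\\
\bV=\bigotimes_iV_i,\qquad\bE=\bigotimes_iE_i,\qquad
\mathbf p=\bigotimes_ip_{w_i}.
\end{gather*}
The cup product defines a linear map
\[
c\colon\Hom_L(\bE,E)\longrightarrow\Hom_G(\bV,V).
\]
We construct a map in the opposite direction. For $\psi\in\Hom_G(\bV,V)$,
define the $P$-linear map $\theta_\psi\colon\bigotimes_iM_i\to M$ by
\[
\theta_\psi\Bigl(\bigotimes_i(\omega_i\otimes v_i)\Bigr)
=(\omega_1\wedge\cdots\wedge\omega_k)\otimes\psi(v_1\otimes\cdots\otimes v_k),
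\]
and set $\phi_\psi=p_w\circ\theta_\psi|_\bE\in\Hom_L(\bE,E)$.

\begin{lemma}\label{lem:section}
Let $\psi\in\Hom_G(\bV,V)$.
\begin{enumerate}
\item If $\psi\ne0$ and $d\ne0$, then $\lan\xi,\gamma+\delta\ran\ge0$.
\item If $\lan\xi,\gamma+\delta\ran=0$, then $c(\phi_\psi)=\kappa\,d\,\psi$
for a non-zero constant $\kappa$ independent of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i$ be the eigenvalue of $\xi$ on $E_i$, and set $m=\sum_im_i$. By
\eqref{eq:gd} we have $m(w)-m=\lan\xi,\gamma+\delta\ran$.

The subspace $N_i=E_i\oplus F^{m_i+1}M_i$ is a $P$-submodule of $F^{m_i}M_i$,
and the quotient is semisimple. Let $\cH_i$ be the functor $\cH$ for
$(\mu_i,q_i)$. By Proposition \ref{prop:filt}, $\sigma_{w_i}$ lies in
$\cH_i(F^{m_i}M_i)$, and its image in $\cH_i(F^{m_i}M_i/N_i)$ is zero.
Hence $\sigma_{w_i}\in\cH_i(N_i)$. By the same proposition, $p_{w_i}$ takes it
to a non-zero element $\kappa_i\in\cH_i(E_i)=\C$.

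The map $\theta_\psi$ sends $\bigotimes_iN_i$ into $F^mM$. Taking the cup
product of the elements $\sigma_{w_i}\in\cH_i(N_i)$ and applying
$\theta_\psi$, we obtain a $G$-linear map
\[
h\colon\bV\longrightarrow H^q(X,\cL(F^mM)).
\]
Its composition with the map to $H^q(X,\cL(M))=H^{2q}(X,\C)\otimes V$ is
$\pm\eta\otimes\psi$, where $\eta=\sigma_{w_1}\cdots\sigma_{w_k}$ and the sign
depends only on the $q_i$. For $j\in\Hom_G(V,\bV)$ the map $\psi j$ is a
scalar, and we get
\begin{equation}\label{eq:hj}
hj=\pm(\psi j)\,\eta\quad\text{in }\cH(F^mM)\subset H^{2q}(X,\C).
\end{equation}

If $\psi\ne0$, we can choose $j$ with $\psi j=1$, and so $\eta\in\cH(F^mM)$.
The coefficient of $\sigma_w$ in $\eta$ is $d$. Hence (i) follows from
Proposition \ref{prop:filt} (i).

Assume now that $m(w)=m$. The kernel of $\mathbf p$ on $\bigotimes_iN_i$ is
sent into $F^{m+1}M$ by $\theta_\psi$. Hence
$p_w\theta_\psi=\phi_\psi\mathbf p$ on $\bigotimes_iN_i$. Applying $\cH(p_w)$
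to \eqref{eq:hj}, we find
\[
\kappa_1\cdots\kappa_k\,c(\phi_\psi)j=\pm\kappa'd\,\psi j,
\]
where $\kappa'\ne0$ is the constant of Proposition \ref{prop:filt} (ii).
Since $j$ is arbitrary, we obtain (ii).
\end{proof}

\begin{lemma}\label{lem:adjoint}
If $c\ne0$, then $c(\phi_\psi)\ne0$ for some $\psi$.
\end{lemma}

\begin{proof}
For $j\in\Hom_G(V,\bV)$, let $\theta'_j\colon M\to\bigotimes_iM_i$ be the
tensor product of $j$ and the coproduct
$\bigwedge^q\Gu\to\bigotimes_i\bigwedge^{q_i}\Gu$. Set
$\beta_j=\mathbf p\,\theta'_j|_E\in\Hom_L(E,\bE)$. By \S\,\ref{ss:bott}, for
any $\phi\in\Hom_L(\bE,E)$ the element $c(\phi)j$ is represented by the
cochain $\phi\,\mathbf p\,\theta'_j\in C^q(V,E)$. By \eqref{eq:onedim} we get
the equality of scalars
\begin{equation}\label{eq:cj}
c(\phi)j=\phi\,\beta_j.
\end{equation}

Choose $K$-invariant Hermitian inner products on $\g$, $V$ and the $V_i$, and
denote adjoints by $\dagger$. The coproduct is adjoint to the exterior
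product. The maps $p_w$ and $p_{w_i}$ are orthogonal projections, since their
images are isotypic components for $K\cap L$. Hence
$\beta_j^\dagger=\phi_\psi$ for $\psi=j^\dagger$.

If $c\ne0$, then $\beta_j\ne0$ for some $j$ by \eqref{eq:cj}. For
$\psi=j^\dagger$ we then have $c(\phi_\psi)j=\beta_j^\dagger\beta_j\ne0$.
\end{proof}

\begin{theorem}\label{th:cup}
If $(w_1,\dots,w_k;w)$ is Levi-movable and $\gamma|_\Gz=0$, then $c$ is
surjective. Otherwise $c=0$.
\end{theorem}

By \eqref{eq:gd}, this is equivalent to the statement in the introduction.

\begin{proof}
The first assertion follows from Lemma \ref{lem:section} (ii).

Suppose that $c\ne0$. Then $\Hom_L(\bE,E)\ne0$, and so $\gamma+\delta$
vanishes on $\Gz$. Lemma \ref{lem:adjoint} and Lemma \ref{lem:section} (ii)
show that $d\ne0$.

We now apply Lemma \ref{lem:section} (i) to the same Weyl group elements and
to two other choices of weights. If all the weights are zero, it gives
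$\lan\xi,\delta\ran\ge0$. Next, $V(\mu)$ occurs in $\bigotimes_iV(\mu_i)$.
Squaring the corresponding invariant section of a line bundle on
$(G/B)^{k+1}$, we see that $V(2\mu)$ occurs in $\bigotimes_iV(2\mu_i)$. For
these weights the lemma gives
\[
0\le\lan\xi,2\gamma+\delta\ran=-\lan\xi,\delta\ran.
\]
Hence $\lan\xi,\delta\ran=\lan\xi,\gamma\ran=0$. Since the possible choices of
$\xi$ span $\Gz$, both $\delta$ and $\gamma$ vanish on $\Gz$.
\end{proof}

Let us call $V(\mu)$ a \emph{$P$-cohomological component} of
$\bigotimes_iV(\mu_i)$ if $c\ne0$ for some choice of $w_1,\dots,w_k,w\in W^P$.
Thus the $B$-cohomological components are the cohomological components.

\begin{corollary}\label{cor:Pcoh}
A component $V(\mu)$ of $\bigotimes_iV(\mu_i)$ is $P$-cohomological if and
only if $\gamma|_\Gz=0$ for some Levi-movable $(w_1,\dots,w_k;w)$. In this
case every homomorphism $\bigotimes_iV(\mu_i)^*\to V(\mu)^*$ is a cup product.
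\end{corollary}

\section{Components of stable multiplicity one}\label{sec:stable}

Let $\mu_1,\dots,\mu_k,\mu$ be dominant weights. In this section we set
$n=k+1$ and $\mu_n=-w_0\mu$. A \emph{PRV datum} is a sequence
$\nu=(\nu_1,\dots,\nu_n)$ such that
\[
\nu_i\in W\mu_i\quad\text{and}\quad\nu_1+\cdots+\nu_n=0.
\]
A PRV datum exists if and only if $V(\mu)$ is a generalized PRV component of
$V(\mu_1)\otimes\cdots\otimes V(\mu_k)$. The group $W$ acts diagonally on the
PRV data.

Let $Y_i$ be the closed $G$-orbit in the space of lines in $V(\mu_i)$, and set
$Y=Y_1\times\cdots\times Y_n$. For $m_i\ge0$, the space of sections of the
line bundle $\cO(m_1,\dots,m_n)$ on $Y$ is $\bigotimes_iV(m_i\mu_i)^*$. Hence
the dimension of
\[
R_m=H^0(Y,\cO(m,\dots,m))^G
\]
is the multiplicity of $V(m\mu)$ in $V(m\mu_1)\otimes\cdots\otimes V(m\mu_k)$.

A PRV datum $\nu$ defines a $T$-fixed point $x=(x_1,\dots,x_n)\in Y$, where
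$x_i=\C u_{\nu_i}$. By Theorem \ref{th:PRV},
\begin{equation}\label{eq:s}
\text{there is $s\in R_1$ such that $s(x)\ne0$.}
\end{equation}
Let $H\supset T$ be the Levi subgroup whose set of roots $\Delta_H$ consists
of the roots orthogonal to all the $\nu_i$. It is the stabilizer of $x$.
Indeed, a root $\al$ with $(\nu_i,\al)\ge0$ for all $i$ belongs to $\Delta_H$,
and an element of $W$ fixing all the $\nu_i$ belongs to the Weyl group $W_H$
of $H$.

Set $\Gu_i=\bigoplus_{(\nu_i,\al)<0}\g_\al$. The map
$(y_i)\mapsto(\exp(y_i)x_i)$ identifies $T_xY=\bigoplus_i\Gu_i$ with an open
neighborhood of $x$ in $Y$, and it is $H$-equivariant. Let $\cN$ be an
$H$-stable complement to $T_x(Gx)$ in $T_xY$. We regard $\cN$ also as a
subvariety of $Y$. The action map $G\times\cN\to Y$ is a submersion at
$(1,0)$, so that $G\cN$ is dense in $Y$.

The weights of $\cN^*$ are roots outside $\Delta_H$, and such a root $\al$ has
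multiplicity
\begin{equation}\label{eq:mult}
\#\set{i}{(\nu_i,\al)>0}-1.
\end{equation}
In particular, the set of weights of $\cN^*$ is
\[
S(\nu)=\set{\al\in\Delta}{\text{$(\nu_i,\al)>0$ for at least two indices $i$}}.
\]
The idea of studying the invariants of $H$ on $\cN$ is due to Dimitrov and
Roth. The implication (i)$\Rightarrow$(ii) below and Lemma \ref{lem:half} are
essentially contained in \cite[\S\,6]{DR2}.

\begin{prop}\label{prop:slice}
For a PRV datum $\nu$, the following conditions are equivalent.
\begin{enumerate}
\item $V(\mu)$ has stable multiplicity one.
\item $\C[\cN]^H=\C$.
\item After replacing $\nu$ with a suitable $W$-conjugate, the set
$G\cdot\prod_iB^-x_i$ is dense in $Y$.
\item $\dim R_m=1$ for every $m\ge1$.
\end{enumerate}
If they hold, every PRV datum for the given weights is $W$-conjugate to $\nu$.
\end{prop}

\begin{proof}
Let $Y_s$ be the smooth affine $G$-variety where the section $s$ of
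\eqref{eq:s} does not vanish. The orbit $Gx$ is closed in $Y_s$, because $x$
is fixed by a maximal torus.

(i)$\Rightarrow$(ii). We have $\C[Y_s]^G=\bigcup_ms^{-m}R_m=\C$. By Luna's
slice theorem \cite{Luna} at $x$, we get $\dim\cN/\!/H=\dim Y_s/\!/G=0$.

(ii)$\Rightarrow$(iii). For $v\in W$, let $\cN_v$ be the sum of the weight
spaces of $\cN$ with weights in $-v\Delta^+$. By the Hilbert--Mumford
criterion, every vector of $\cN$ is $H$-conjugate to a vector whose weights
lie in an open half-space. Thus $\cN=\bigcup_vH\cN_v$, and $H\cN_v$ is dense
in $\cN$ for some $v$. Replacing $\nu$ with $v^{-1}\nu$, we may assume $v=1$.
Then $\cN_v\subset\prod_iB^-x_i$, and $G\cN_v$ is dense in $Y$.

(iii)$\Rightarrow$(iv). Let $f\in R_m$. The closure of the $T$-orbit of any
point of $\prod_iB^-x_i$ contains $x$. Hence $\prod_iB^-x_i\subset Y_s$, and
the invariant function $f/s^m$ is constant on this set. By (iii) it is
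constant on $Y_s$. Thus $R_m=\C s^m$.

The implication (iv)$\Rightarrow$(i) is trivial.

Assume these conditions, and let $x'$ be the point defined by another PRV
datum $\nu'$. Since $R_1=\C s$, we have $x'\in Y_s$ by \eqref{eq:s} for
$\nu'$. The orbits $Gx$ and $Gx'$ are closed in $Y_s$ and $\C[Y_s]^G=\C$, so
that $x'=gx$ for some $g\in G$. The maximal tori $T$ and $g^{-1}Tg$ of $H$ are
conjugate in $H$. Hence we can choose $g$ in the normalizer of $T$, and
$\nu'\in W\nu$.
\end{proof}

\begin{lemma}\label{lem:half}
The module $V(\mu)$ is a cohomological component if and only if there is a PRV
datum $\nu$ such that $S(\nu)$ lies in an open half-space.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_k,w$ be as in Theorem \ref{th:DR}. Set $\nu_i=w_i^{-1}\mu_i$
for $i\le k$, and $\nu_n=-w^{-1}\mu$. Let $\al\in\Delta^+$. If $(\nu_i,\al)<0$
with $i\le k$, then $\al\in\Phi_{w_i}$. If $(\nu_n,\al)<0$, then
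$\al\notin\Phi_w$. Hence at most one of the numbers $(\nu_i,\al)$ is negative.
This means that $S(\nu)\subset\Delta^+$.

Conversely, suppose that a linear form is positive on $S(\nu)$. The set
$S(\nu)$ is $W_H$-stable. Averaging over $W_H$ and then perturbing, we may
assume that the roots on which the form vanishes are exactly those of
$\Delta_H$. After conjugating by $W$, we may assume that the form is dominant.
Then $S(\nu)\subset\Delta^+$, and $H$ is a standard Levi subgroup.

For $1\le i\le n$, let $w_i$ be the shortest element with $w_i\nu_i=\mu_i$, so
that $\Phi_{w_i}=\set{\al\in\Delta^+}{(\nu_i,\al)<0}$. These sets are
$W_H$-stable, and they form a partition of $\Delta^+\setminus\Delta_H$. Let
$w_H$ be the longest element of $W_H$. Then
$\Phi_{w_nw_H}=\Phi_{w_n}\sqcup(\Delta^+\cap\Delta_H)$. Hence $w=w_0w_nw_H$
satisfies $\Phi_w=\bigsqcup_{i\le k}\Phi_{w_i}$ and $w^{-1}\mu=-\nu_n$, and
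Theorem \ref{th:DR} applies.
\end{proof}

\begin{theorem}\label{th:schubert}
The module $V(\mu)$ is a generalized PRV component of stable multiplicity one
if and only if there are $w_1,\dots,w_n\in W$ such that
\[
\sum_{i=1}^nw_i^{-1}\mu_i=0\quad\text{and}\quad
\sigma_{w_1}\cdots\sigma_{w_n}\ne0\ \text{ in }H^*(G/B,\C).
\]
\end{theorem}

\begin{proof}
For $w_1,\dots,w_n\in W$, set $D=G\cdot\prod_i(B^-w_i^{-1}B/B)\subset(G/B)^n$.
A point $(g_iB)$ belongs to $D$ if and only if the translated cells
$g_iBw_iB^-/B^-$ have a common point in $G/B^-$. The Chevalley involution
identifies $G/B^-$ with $G/B$, and $Bw_iB^-/B^-$ with $B^-w_iB/B$. By
Kleiman's theorem \cite{Kl}, $D$ is therefore dense if and only if
$\sigma_{w_1}\cdots\sigma_{w_n}\ne0$.

Suppose that the $w_i$ satisfy the two conditions. Projecting $D$ to $Y$, we
obtain condition (iii) of Proposition \ref{prop:slice} for
$\nu_i=w_i^{-1}\mu_i$.

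Conversely, let $\nu$ be a PRV datum such that $G\cdot\prod_iB^-x_i$ is dense.
The inverse image of $B^-x_i$ under $G/B\to Y_i$ is irreducible, and so it
contains a dense cell $B^-w_i^{-1}B/B$. Since $x_i$ is the only $T$-fixed
point of $B^-x_i$, we have $w_i^{-1}\mu_i=\nu_i$. The map $(G/B)^n\to Y$ is
open, and hence $D$ is dense.
\end{proof}

\begin{theorem}\label{th:repair}
Every generalized PRV component of stable multiplicity one is
$P$-cohomological for some maximal parabolic subgroup $P$.
\end{theorem}

\begin{proof}
Suppose the contrary, and let $\nu$ be a PRV datum. By Corollary
\ref{cor:Pcoh}, all the inequalities of Theorem \ref{th:BK} are strict. In
particular $\mu_1,\dots,\mu_k$ are not all zero; say $\mu_1\ne0$. For a large
integer $r$, the inequalities also hold for the weights
$(r\pm1)\mu_1,r\mu_2,\dots,r\mu_k$ and $r\mu$. Hence, for some $t\ge1$, there
are non-zero invariant sections
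\[
f_\pm\in H^0\bigl(Y,\cO(tr\pm t,tr,\dots,tr)\bigr)^G.
\]
The torus $T$ acts on the fibers of these line bundles at $x$ by the non-zero
weights $\mp t\nu_1$. Therefore $f_\pm(x)=0$, and $f_+f_-$ is a non-zero
element of $R_{2tr}$ which vanishes at $x$. This is impossible, since
$R_{2tr}=\C s^{2tr}$ by Proposition \ref{prop:slice}.
\end{proof}

\section{Exceptional groups}\label{sec:exc}

We begin with the remaining case in which the conjecture holds
(cf.\ \cite{DR3}).

\begin{lemma}\label{lem:G2}
If $G$ has rank two, every generalized PRV component of stable multiplicity
one is cohomological.
\end{lemma}

\begin{proof}
Let $\nu$ be a PRV datum. We have $\C[\cN]^H=\C$, and by Lemma \ref{lem:half}
it suffices to show that $S(\nu)$ lies in an open half-space. If $H=T$, this
is equivalent to $\C[\cN]^T=\C$.

If $H\ne T$, all the $\nu_i$ are real multiples of one non-zero weight
$\zeta$. Let $\Gu^\pm$ be the sum of the $\g_\al$ with $\pm(\zeta,\al)>0$. By
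\eqref{eq:mult}, the $H$-module $\cN^*$ is a direct sum of copies of $\Gu^+$
and $\Gu^-$. These two modules are dual to each other. If both of them
occurred, $\cN$ would have a quadratic invariant. Hence $\zeta$ or $-\zeta$ is
positive on $S(\nu)$.
\end{proof}

We now consider the types $F_4$, $E_6$, $E_7$ and $E_8$, in the coordinates of
\cite{Bou}. Let $e_1,e_2,\dots$ be an orthonormal basis, and let
$z_1,z_2,\dots$ be the corresponding coordinates. The roots of $F_4$ are the
vectors $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$ in
$\mathbb R^4$. The roots of $E_8$ are the vectors $\pm e_i\pm e_j$ in
$\mathbb R^8$, and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number
of minus signs. Among the roots of $E_8$, those of $E_7$ are given by
$z_7=-z_8$, and those of $E_6$ by $z_6=z_7=-z_8$.

Choose integers $a$ and $b$ such that
\begin{equation}\label{eq:ab}
b<a<2b,\qquad\text{and $a$ is even if $G$ is of type $E$.}
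\end{equation}
Define integral weights by
\[
\nu_1=a\,e_3,\qquad\nu_2=b\,(e_1+e_2),\qquad\nu_3=-\nu_1-\nu_2.
\]
Let $\mu_1$, $\mu_2$ and $\mu$ be the dominant weights conjugate to $\nu_1$,
$\nu_2$ and $\nu_1+\nu_2$. Then $\nu=(\nu_1,\nu_2,\nu_3)$ is a PRV datum, and
$V(\mu)$ is a generalized PRV component of $V(\mu_1)\otimes V(\mu_2)$. Set
\begin{align*}
S_1&=\{e_1+e_3,\ e_2+e_3\},&
S_3&=\set{\al\in\Delta}{(z_1,z_2,z_3)=(\tfrac12,\tfrac12,\tfrac12)},\\
S_2&=\{e_1-e_3,\ e_2-e_3\},&
S_4&=\set{\al\in\Delta}{(z_1,z_2,z_3)=(-\tfrac12,-\tfrac12,\tfrac12)}.
\end{align*}

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item $S(\nu)=S_1\sqcup S_2\sqcup S_3\sqcup S_4$, and each of these roots has
multiplicity one in $\cN^*$.
\item $\C[\cN]^H=\C$.
\item $S(\nu)$ does not lie in an open half-space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a root is orthogonal to $\nu_1$ or to $\nu_2$, its inner products with
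the other two weights are opposite. Such a root is not in $S(\nu)$. The
remaining roots satisfy $z_3\ne0$ and $z_1+z_2\ne0$. Up to sign, they are the
elements of $S_1,\dots,S_4$, and their inner products are as follows.
\[
\begin{array}{c|ccc}
&(\nu_1,\al)&(\nu_2,\al)&(\nu_3,\al)\\ \hline
S_1&a&b&-a-b\\
S_2&-a&b&a-b\\
S_3&a/2&b&-a/2-b\\
S_4&a/2&-b&b-a/2
\end{array}
\]
By \eqref{eq:ab}, every row has two positive entries and one negative entry.
Now (i) follows from \eqref{eq:mult}.

(ii) The root $e_1-e_2$ belongs to $\Delta_H$. Let $A\simeq SL_2$ be the
corresponding subgroup of $H$. Let $\cN_i^*$ be the sum of the weight spaces
of $\cN^*$ with weights in $S_i$. Each of $S_1$ and $S_2$ is a string of two
weights for $e_1-e_2$, while $S_3$ and $S_4$ are orthogonal to $e_1-e_2$.
Hence $\cN_1^*$ and $\cN_2^*$ are two-dimensional irreducible $A$-modules, and
$A$ acts trivially on $\cN_3^*$ and $\cN_4^*$. The invariants of $SL_2$ on a
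pair of vectors are generated by their determinant. Therefore
\[
\C[\cN]^A=\C[\det]\otimes\operatorname{Sym}(\cN_3^*\oplus\cN_4^*),
\]
where $\det\in\cN_1^*\otimes\cN_2^*$ has weight $e_1+e_2$.

The coordinate $z_3$ is zero on $e_1+e_2$, and it is positive on
$S_3\cup S_4$. Hence a $T$-invariant element of this ring lies in $\C[\det]$.
Since the weight of $\det$ is non-zero, it is a constant.

(iii) In both $S_3$ and $S_4$, the coordinates $z_i$ with $i\ge4$ are
$\pm\frac12$, subject to the following conditions only.
\[
\begin{array}{ll}
F_4:&\text{no condition,}\\
E_6:&z_4z_5z_8>0\ \text{ and }\ z_6=z_7=-z_8,\\
E_7:&z_4z_5z_6<0\ \text{ and }\ z_7=-z_8,\\
E_8:&z_4z_5z_6z_7z_8>0.
\end{array}
\]
Thus $S_3$ and $S_4$ have $r=2$, $4$, $8$, $16$ elements in the four cases.
On each of them, every $z_i$ with $i\ge4$ takes its two values equally often.
It follows that
\[
\sum_{\al\in S_3}\al=\frac r2(e_1+e_2+e_3),\qquad
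\sum_{\al\in S_4}\al=\frac r2(-e_1-e_2+e_3).
\]
Since $\sum_{\al\in S_2}\al=e_1+e_2-2e_3$, we obtain
\[
r\sum_{\al\in S_2}\al+\sum_{\al\in S_3}\al+3\sum_{\al\in S_4}\al=0.
\]
Hence no linear form is positive on $S(\nu)$.
\end{proof}

\begin{prop}\label{prop:example}
Assume \eqref{eq:ab}.
\begin{enumerate}
\item $V(m\mu)$ occurs exactly once in $V(m\mu_1)\otimes V(m\mu_2)$ for every
$m\ge1$.
\item $V(\mu)$ is not a cohomological component of $V(\mu_1)\otimes V(\mu_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:S} (ii) and Proposition \ref{prop:slice}, (i) holds, and
every PRV datum for these weights has the form $v\nu$ with $v\in W$. We have
$S(v\nu)=vS(\nu)$. Hence (ii) follows from Lemma \ref{lem:S} (iii) and Lemma
\ref{lem:half}.
\end{proof}

\begin{remark}
To write the highest weights explicitly, note that
\[
\nu_1+\nu_2=(a-b)(e_1+e_2+2e_3)+(2b-a)(e_1+e_2+e_3).
\]
No root is positive on one of the two vectors on the right and negative on the
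other, so they lie in a common closed chamber. The dominant conjugates of the
vectors involved are as follows.
\[
\begin{array}{c|cccc}
&2e_3&e_1+e_2&e_1+e_2+2e_3&2(e_1+e_2+e_3)\\ \hline
F_4&2\vp_4&\vp_1&\vp_2&2\vp_3\\
E_6&\vp_1+\vp_6&\vp_2&\vp_4&\vp_3+\vp_5\\
E_7&\vp_6&\vp_1&\vp_3&\vp_4\\
E_8&\vp_1&\vp_8&\vp_7&\vp_6
\end{array}
\]
The list \eqref{eq:examples} is the case $(a,b)=(3,2)$ in type $F_4$, and
$(a,b)=(4,3)$ in type $E$.
\end{remark}

\begin{theorem}\label{th:main}
Let $G$ be simple and $k\ge2$. The Dimitrov--Roth conjecture for $k$ factors
holds if and only if $G$ is of type $A$, $B$, $C$, $D$ or $G_2$.
\end{theorem}

\begin{proof}
By \cite[Theorem II]{DR2}, every cohomological component is a generalized PRV
component of stable multiplicity one, and the converse holds for the classical
types. The converse for $G_2$ is Lemma \ref{lem:G2}.

For the other four types, Proposition \ref{prop:example} gives a
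counterexample with $k=2$. For $k>2$ we insert $k-2$ zero weights into $\nu$.
This changes none of $H$, $\cN$ and $S(\nu)$, so the same proof applies.
\end{proof}

The \emph{tensor cone} is the cone generated by the triples
$(\mu_1,\mu_2,\mu)$ such that $V(\mu)\subset V(\mu_1)\otimes V(\mu_2)$. A face
of it is \emph{regular} if it contains a triple of strictly dominant weights.
Francone and Ressayre \cite{FR} proved that $V(\mu)$ is a cohomological
component if and only if $(\mu_1,\mu_2,\mu)$ lies on a regular face whose
codimension is the rank of $G$. Together with Theorem \ref{th:repair} and
Proposition \ref{prop:example}, this gives the following.

\begin{corollary}
The triples $(\mu_1,\mu_2,\mu)$ of Proposition \ref{prop:example} lie on no
regular face of the tensor cone whose codimension is the rank of $G$.
Nevertheless, the projection $V(\mu_1)^*\otimes V(\mu_2)^*\to V(\mu)^*$ is a
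cup product for irreducible homogeneous vector bundles on $G/P$, for some
maximal parabolic subgroup $P$.
\end{corollary}

\end{document}
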